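\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Conn{\operatorname{Conn}}
\newcommand\TM{\operatorname{TM}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newtheorem{qn}[equation]{Question}
\newenvironment{rmk}{\medskip\noindent\textbf{Remark}.}{\medskip}
\newenvironment{exa}{\medskip\noindent\textbf{Example}.}{\medskip}

\title[Counting tree modules]{Tree modules and Kac polynomials: Higgs fields and wall crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
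\begin{abstract}\noindent
Kinser asked if the number of indecomposable tree modules of a quiver, in a given dimension vector, is at least the value at $1$ of the Kac polynomial. For any indivisible isotropic root of a tree quiver we prove this inequality up to an error of $2$. For such roots of an arbitrary loop-free quiver it follows up to a factor $3/5$.

The tool is an intrinsic criterion: an indecomposable representation whose Higgs fields are jointly nilpotent is a tree module. We verify it by deforming a Kleinian singularity and moving the parameter onto a wall. The criterion also applies to every real root.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

There are two quite different ways to attach a number to a root $\alpha$ of a quiver $Q$. One counts the indecomposable representations that can be written down as sparsely as possible. The other counts all indecomposables, in the sense of Euler characteristics. We are interested in how the two compare.

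We work over $\C$, with finite quivers without loops. Choose a basis at each vertex of a representation $M$. The \emph{coefficient quiver} has the basis vectors as its vertices, and an arrow for each nonzero matrix entry. We call $M$ a \emph{tree module} if this is a tree for some choice of bases. Let $\TM_\alpha$ be the number of isomorphism classes of indecomposable tree modules of dimension $\alpha$.

The Kac polynomial $A_\alpha(t)$ counts absolutely indecomposable representations over the field with $t$ elements. It is nonzero exactly for positive roots, it is invariant under the Weyl group, and its degree is $1-q(\alpha)$, where $q$ is the Tits form \cite{Kac1,Kac2}. A root is \emph{real} if $q(\alpha)=1$ and \emph{isotropic} if $q(\alpha)=0$.

Ringel \cite{Ri} proved that indecomposables without self-extensions are tree modules. He asked whether $\TM_\alpha\ge1$ for all roots, and $\TM_\alpha\ge2$ for imaginary ones. Kinser proposed a quantitative version.

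\begin{qn}\label{kinser}\emph{\cite{Ki}}
Is $\TM_\alpha\ge A_\alpha(1)$ for every $Q$ and $\alpha$?
\end{qn}

By the covering formula of Franzen and Weist \cite{FW}, recalled in Section \ref{cover}, the essential case is when $Q$ is a tree. An indivisible isotropic root is then Weyl conjugate to the minimal imaginary root of a subquiver of type $\widetilde D_r$ or $\widetilde E_r$, and $A_\alpha(t)=t+r$.

\begin{thm}\label{main}
Let $Q$ be a tree, with any orientation, and let $\alpha$ be an indivisible isotropic positive root. Then
$$
\TM_\alpha\ \ge\ r-1\ =\ A_\alpha(1)-2.
$$
\end{thm}

The proof also locates the tree modules. Put
\begin{equation}\label{pqr}
(p_1,p_2,p_3)\ =\ (2,2,r-2),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5)
\end{equation}
in types $\widetilde D_r,\widetilde E_6,\widetilde E_7,\widetilde E_8$ respectively. We find three packets of special indecomposables, of sizes $p_1,p_2,p_3$, making $r+2$ in all. For a Euclidean quiver they come from the three exceptional tubes. We show that each packet has at most one member which is not a tree module.

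\begin{cor}\label{general}
Let $\alpha$ be an indivisible positive root of any loop-free quiver, with $q(\alpha)\ge0$. Then $\TM_\alpha\ge\frac35A_\alpha(1)$.
\end{cor}

\begin{rmk}
This falls short of answering Question \ref{kinser}. Even in the situation of Theorem \ref{main} we are missing two modules, because we cannot decide whether the last member of a packet is always a tree module. We prove nothing about divisible roots, or about roots with $q(\alpha)<0$.
\end{rmk}

Kinser checked his inequality for Euclidean quivers, using the known description of the tubes. For wild quivers the closest work is that of Weist \cite{We}, who constructs two tree modules for isotropic roots and for imaginary Schur roots of acyclic quivers. His method is to glue smaller tree modules, which requires control of the homomorphisms between the pieces. That control is hard to come by when $\alpha$ is not a Schur root. Already for real roots, universal extension functors suffice for some quivers \cite{Wi1} but not for all \cite{Wi2}.

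We go in the other direction, starting from an indecomposable and taking it apart. A \emph{Higgs field} on $M$ is an element of $\Ext^1(M,M)^*$, viewed as a collection of maps along the reversed arrows. Call $M$ \emph{totally nilpotent} if every product of arrows and Higgs fields vanishes as soon as it involves sufficiently many Higgs fields.

\begin{thm}\label{crit}
A totally nilpotent indecomposable representation is a tree module.
\end{thm}

When there are no Higgs fields this is Ringel's theorem. The general case is proved in Sections \ref{forests} and \ref{higgs}. In Section \ref{conn} we turn it into a criterion involving deformed preprojective algebras, by way of Crawley-Boevey's lifting theorem \cite{CB}. Real roots satisfy the criterion at once.

Isotropic roots occupy Section \ref{wall}. There the modules over the deformed preprojective algebra form a surface, on which each indecomposable sweeps out an affine line. Two members of a packet have lines which come together when the deformation parameter reaches a wall. They cannot both sweep out the limiting line, and the one that fails to do so is totally nilpotent.

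\section{Dense orbits and forests}\label{forests}

Write $sa,ta$ for the source and target of an arrow $a$. For a vector space $V=\bigoplus V_i$ graded by the vertices, set
$$
\mathfrak g=\bigoplus_i\End(V_i),\qquad \operatorname{Rep}(V)=\bigoplus_a\Hom(V_{sa},V_{ta}).
$$
The second space is a bimodule over the first.

\begin{prop}\label{flag}
Fix a flag of graded subspaces of $V$. Let $\mathfrak p\subset\mathfrak g$ and $W\subset\operatorname{Rep}(V)$ consist of the maps which preserve it. If the $\mathfrak p^\times$-orbit of $M\in W$ is dense in $W$, then $M$ is a direct sum of tree modules.
\end{prop}

The proof is a form of Belitskii's algorithm \cite{Be,Se}; the relation between the nonzero entries of its canonical forms and indecomposability was studied by Xu and Zhang \cite{XZ}. Since we must keep track of individual matrix entries, we give the details.

\begin{defn}\label{layout}
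A \emph{layout} on $V$ consists of the following.
\begin{itemize}
\item Representations $X_1,\ldots,X_s$ with bases whose coefficient quivers are trees, nonzero vector spaces $U_1,\ldots,U_s$, and an identification $V=\bigoplus X_j\otimes U_j$. Call the resulting representation $M_0$.
\item A total order on the disjoint union of the bases of the $X_j$.
\item A subspace $W=\bigoplus_e e\otimes\Hom(U_i,U_j)$ of $\operatorname{Rep}(V)$. Here $e$ runs over some set of matrix units, each taking a basis vector of some $X_i$, along one arrow, to a basis vector of some $X_j$.
\item A subalgebra $R=L\oplus N$ of $\mathfrak g$, where $L=\prod_j1\otimes\End(U_j)$ and $N$ is an ideal whose elements strictly lower the order.
\end{itemize}
We require that $RWR\subset W$ and $[R,M_0]\subset W$.
\end{defn}

The group $R^\times$ then acts on $M_0+W$, since
\begin{equation}\label{act}
g(M_0+w)g^{-1}=M_0+\big([g,M_0]+gw\big)g^{-1}.
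\end{equation}
Splitting the flag in Proposition \ref{flag} gives a layout with $R=\mathfrak p$ and $M_0=0$. The $X_j$ are one dimensional, and the $U_j$ are the nonzero graded pieces of the flag at the various vertices. So the Proposition follows from the next result.

\begin{lem}
In any layout, a dense $R^\times$-orbit in $M_0+W$ contains a direct sum of tree modules.
\end{lem}

\begin{proof}
We use induction on $\dim W$, the case $W=0$ being trivial. Among the given matrix units, take those with the largest target, and among these choose $e$ with the smallest source. Say $e$ goes from $X_i$ to $X_j$. Let $\operatorname{pr}\colon W\to\Hom(U_i,U_j)$ be the corresponding projection and $W'$ its kernel.

Multiplying on the left by $N$ lowers targets, and multiplying on the right raises sources. Therefore $NW+WN\subset W'$, and $W'$ is an $R$-bimodule. Define
$$
\partial\colon N\to\Hom(U_i,U_j),\qquad \partial(n)=\operatorname{pr}[n,M_0].
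$$
As $L$ commutes with $M_0$, this is a map of $L$-bimodules. Its target is simple, so $\partial$ is onto or zero. By \eqref{act}, a unit $l+n$ acts on $W/W'$ by
$$
u\ \longmapsto\ \big(l_ju+\partial(n)\big)l_i^{-1}.
$$

This action has a dense orbit. If $\partial$ is onto, the orbit contains $u_0=0$. If $\partial=0$ then $i\ne j$, for otherwise the trace would be invariant, and the orbit contains any $u_0$ of maximal rank. In both cases put
$$
M_0'=M_0+e\otimes u_0,\qquad R'=\{g\in R:\ [g,M_0']\in W'\}.
$$
Then $R'$ is a subalgebra whose group of units is the stabiliser of $u_0$. The given dense orbit thus meets $M_0'+W'$ in a dense $R'^\times$-orbit. We need only check that $(M_0',W',R')$ comes from a layout.

If $\partial$ is onto then $R'=L\oplus\ker\partial$, and there is nothing to do. If $\partial=0$ then
$$
R'=\{l\in L:\ l_ju_0=u_0l_i\}\oplus N.
$$
Suppose $u_0$ is injective, and use it to write $U_j=U_i\oplus U'$. Join the trees $X_i$ and $X_j$ by the edge $e$ to get a tree $X_{ij}$. Replace $X_i,X_j$ in our list by $X_{ij}$, with multiplicity space $U_i$, and $X_j$, with multiplicity space $U'$ (omitted if $U'=0$). Each basis vector of $X_j$ now appears twice. Put the copy in $X_{ij}$ immediately below the other. Then $N\oplus(1\otimes\Hom(U',U_i))$ strictly lowers the new order and is an ideal complementary to the new $L$. Each summand of $W'$ breaks into summands of the required shape.

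If $u_0$ is surjective, write $U_i=U_j\oplus\ker u_0$ and argue in the same way. This time the copy of a basis vector of $X_i$ belonging to $\ker u_0$ goes below the other.
\end{proof}

\section{Higgs fields}\label{higgs}

For representations $M,N$, let $H(M,N)$ be the space of tuples $\phi=(\phi_a\colon M_{ta}\to N_{sa})$ such that
\begin{equation}\label{mom}
\sum_{ta=i}N_a\phi_a-\sum_{sa=i}\phi_aM_a=0
\end{equation}
at every vertex $i$. Pairing by the trace with the standard two term complex for $\Ext^1(N,M)$ gives
$$
H(M,N)=\Ext^1(N,M)^*,
$$
functorially in both variables. The \emph{Higgs fields} of $M$ are the elements of $H(M,M)$. For a subrepresentation $T\subset M$, the space $H(M/T,N)$ consists of those elements of $H(M,N)$ which vanish on $T$.

A \emph{word} is a composition of maps $M_a$ and $\phi_a$, where different factors may use different Higgs fields. Its \emph{degree} is the number of factors of the second kind.

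\begin{defn}
$M$ is \emph{totally nilpotent} if all words of sufficiently large degree vanish.
\end{defn}

\begin{exa} \emph{Four lines in a plane.}
Let $M$ be the representation of $\widetilde D_4$ given by lines $\ell_1,\ldots,\ell_4\subset\C^2$. A Higgs field amounts to endomorphisms $\theta_1,\ldots,\theta_4$ of $\C^2$ with sum zero, where $\theta_j$ kills $\ell_j$ and has image in $\ell_j$. If $\ell_1=\ell_2$ is the only coincidence then $\theta_3=\theta_4=0$, and $M$ is totally nilpotent. The largest subrepresentation killed by the Higgs fields has dimension $(1;1,1,0,0)$. It is rigid, as is the quotient, and $M$ is their general extension.
\end{exa}

Much of this is true for an arbitrary representation.

\begin{lem}\label{peel}
Let $T\subset M$ be the largest subrepresentation on which all Higgs fields vanish. Let $\pi\colon M\to F=M/T$ be the projection and $\xi\in\Ext^1(F,T)$ the class of $M$. Then
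\begin{enumerate}
\item[(a)] every homomorphism $M\to F$ factors through $\pi$;
\item[(b)] $\Ext^1(T,T)=0$ and $\Ext^1(F,T)=\End(T)\,\xi+\xi\End(F)$;
\item[(c)] $H(F,F)$ is spanned by the $e\pi\phi$, for $e\in\End(F)$ and $\phi\in H(F,M)$;
\item[(d)] if $M$ is totally nilpotent then so is $F$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By the choice of $T$, composition with $\pi$ is an isomorphism $H(F,M)\to H(M,M)$. Given $\gamma\colon M\to F$, choose $t\ne0$ such that $\pi_t=\pi+t\gamma$ is onto. Composition with $\pi_t$ is an injection $H(F,M)\to H(M,M)$, hence also an isomorphism. So all Higgs fields vanish on $\ker\pi_t$. This kernel therefore lies in $T$, and equals $T$ by dimensions. Thus $\gamma(T)=0$.

(b) Restriction $H(M,M)\to H(T,M)$ is zero, so its dual $\Ext^1(M,T)\to\Ext^1(M,M)$ is zero too. The connecting map $\Hom(M,F)\to\Ext^1(M,T)$ is therefore onto. By (a) this says that
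\begin{equation}\label{onto}
\Ext^1(M,T)=\{\xi e\pi:\ e\in\End(F)\}.
\end{equation}
Both claims now follow from the exact sequence
$$
\End(T)\to\Ext^1(F,T)\to\Ext^1(M,T)\to\Ext^1(T,T)\to0.
$$

(c) Suppose $\eta\in\Ext^1(F,F)$ pairs to zero with every $e\pi\phi$. That is, $\eta e\pi=0$ in $\Ext^1(M,F)$ for all $e$. Taking $e=1$ shows that $\eta=g\xi$ for some $g\colon T\to F$. By \eqref{onto}, $g$ then induces the zero map $\Ext^1(M,T)\to\Ext^1(M,F)$. Dually $\phi g=0$ for all $\phi\in H(F,M)$, so every Higgs field of $M$ vanishes on $\pi^{-1}(g(T))$. Maximality of $T$ gives $g=0$, whence $\eta=0$.

(d) By (c) it is enough to consider words on $F$ whose Higgs factors come from $e_1\pi\phi_1,\ldots,e_n\pi\phi_n$, in that order. Homomorphisms commute with the arrows. So such a word, composed with $\pi$ on the right, equals $e_n\pi$ times a word on $M$ in the Higgs fields
$$
\phi_1\pi,\quad \phi_2e_1\pi,\quad\ldots,\quad\phi_ne_{n-1}\pi.
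$$
This vanishes for large $n$.
\end{proof}

Note that we have not needed $\Hom(T,F)$ to vanish. If it does not, then $F$ has Higgs fields which do not come from $M$, and (c) is what controls them.

\begin{proof}[Proof of Theorem \ref{crit}]
If $M\ne0$ is totally nilpotent then $T\ne0$. By Lemma \ref{peel}(d) we can repeat the construction on $F$, and so obtain a flag of subrepresentations of $M$ beginning with $T$. Every $f\in\End(M)$ preserves $T$, because $\phi f$ is a Higgs field whenever $\phi$ is. Inductively, $f$ preserves the whole flag.

Let $\mathfrak p$ and $W$ be as in Proposition \ref{flag}. We claim that $[\mathfrak p,M]=W$, and may assume the corresponding statement for $F$. Split $M=T\oplus F$ as a graded vector space and take $w\in W$. Modulo $[\mathfrak p,M]$ we can remove its diagonal blocks, by induction and because $\Ext^1(T,T)=0$.

What is left is a block from $F$ to $T$. By Lemma \ref{peel}(b) its class is $f\xi-\xi e$, for some $f\in\End(T)$ and $e\in\End(F)$. This is the class of $[f\oplus e,M]$, and $f\oplus e\in\mathfrak p$ since $e$ preserves the flag of $F$. The remainder is the coboundary of a graded linear map $F\to T$, which also lies in $\mathfrak p$.

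So the orbit of $M$ is open in $W$. By Proposition \ref{flag}, $M$ is a direct sum of tree modules. If it is indecomposable there is only one summand.
\end{proof}

\section{Connections and real roots}\label{conn}

Let $\lambda=(\lambda_i)$ be a complex weight on the vertices. Replace the right hand side of \eqref{mom}, for $N=M$, by $\lambda_i\operatorname{id}_{M_i}$. We call a solution $\nabla$ a \emph{$\lambda$-connection} on $M$. The pairs $(M,\nabla)$ are the modules over the deformed preprojective algebra $\Pi^\lambda$ of \cite{CBH}.

By \cite[Theorem 3.3]{CB}, the set $\Conn_\lambda(M)$ of $\lambda$-connections is nonempty if and only if $\lambda\cdot\dim N=0$ for every direct summand $N$ of $M$. It is then an affine space modelled on $H(M,M)$, and
\begin{equation}\label{RR}
\dim H(M,M)=\dim\End(M)-q(\dim M).
\end{equation}
Two connections $\nabla,\nabla'$ define a linear map
$$
D_{\nabla,\nabla'}\colon\End(M)\to H(M,M),\qquad f\mapsto\nabla f-f\nabla',
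$$
whose kernel is the space of $\Pi^\lambda$-homomorphisms $(M,\nabla')\to(M,\nabla)$.

\begin{prop}\label{test}
Suppose that all $\lambda$-connections on $M$ give $\Pi^\lambda$-modules with the same composition factors. Suppose too that for each $n$ there are $\nabla_1,\ldots,\nabla_n\in\Conn_\lambda(M)$ such that $D_{\nabla_j,\nabla_k}$ is onto for all $j\ne k$. Then $M$ is totally nilpotent.
\end{prop}

\begin{proof}
Consider the map
$$
\Aut(M^n)\times\Conn_\lambda(M)^n\to\Conn_\lambda(M^n)
$$
which conjugates a block diagonal connection. By the second hypothesis its derivative at $(1,\nabla_1,\ldots,\nabla_n)$ is onto, so it is dominant. By the first, the trace of any closed path in the doubled quiver is therefore constant on $\Conn_\lambda(M^n)$. Evaluate it on $\nabla+t\phi$ and take the top power of $t$. We find that a closed path containing a reversed arrow has trace zero on $(M^n,\phi)$, for every Higgs field $\phi$ of $M^n$. Applying this to its powers, it acts nilpotently.

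Now let $u$ be a word on $M$ of degree $n\ge1$ which follows a closed path and uses $\phi_1,\ldots,\phi_n$ in turn. Let $\phi$ be the Higgs field on $M^n$ which maps the $j$th copy of $M$ to the $(j+1)$th by $\phi_j$, with indices modulo $n$. Our path preserves the first copy of $M$ and acts on it by $u$. So $u$ is nilpotent.

Thus all words of positive degree are traceless on $\bigoplus M_i$. Their span is closed under multiplication, so it is a nilpotent algebra.
\end{proof}

Here is the simplest application.

\begin{cor}\label{real}
The indecomposable representation $M$ of a real root $\alpha$ is a tree module.
\end{cor}

\begin{proof}
Since $\alpha$ is indivisible we can choose $\lambda$ with $\lambda\cdot\alpha=0$ and $\lambda\cdot\beta\ne0$ for all $0<\beta<\alpha$. Then $M$ has a $\lambda$-connection, and any such $\nabla$ makes it a simple $\Pi^\lambda$-module. So $\ker D_{\nabla,\nabla}=\C$, and $D_{\nabla,\nabla}$ is onto by \eqref{RR}. All $\Aut(M)$-orbits in $\Conn_\lambda(M)$ are therefore open, and there is only one. Apply Proposition \ref{test}, with every $\nabla_j$ equal to $\nabla$, and then Theorem \ref{crit}.
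\end{proof}

For an isotropic root, \eqref{RR} leaves a one parameter family of non-isomorphic connections. To make their composition factors constant we will have to specialise $\lambda$.

\section{Wall crossing for isotropic roots}\label{wall}

In this section $Q$ is a tree and $\alpha$ is an indivisible isotropic positive root. Choose a sequence of simple reflections, each strictly decreasing the dimension, which takes $\alpha$ into the fundamental region. It arrives at the minimal imaginary root $\delta$ of a subquiver $\Delta$ of type $\widetilde D_r$ or $\widetilde E_r$ \cite{Kac1}.

\subsection{The surfaces}
Let $\Gamma\subset\operatorname{SL}_2(\C)$ be the finite group attached to $\Delta$, and let $\mathfrak h$ be the space of weights $\nu$ on $\Delta$ with $\nu\cdot\delta=0$. We need the following standard facts \cite{Kr,CS,CBH}.
\begin{itemize}
\item The semisimple $\Pi^\nu$-modules of dimension $\delta$ form an affine surface $X_\nu$, with $X_0=\C^2/\Gamma$. This family is the pullback to $\mathfrak h$ of the semiuniversal deformation of $X_0$.
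\item Its total space is a weighted homogeneous hypersurface in $\C^3\times\mathfrak h$. The coordinates $z_1,z_2,z_3$ on $\C^3$ are polynomials in $\nu$ and traces of closed paths. They are homogeneous, of degrees $d_1,d_2,d_3$ say, where $\nu$ has degree $1$ and a path of length $2m$ has degree $m$. On $X_0$ this is half of the usual degree on $\C^2$.
\item There is a simultaneous resolution $\widetilde X_\nu\to X_\nu$. Each $\widetilde X_\nu$ has a nowhere vanishing $2$-form $\omega$, and $H_2(\widetilde X_\nu,\Z)$ is the negative definite root lattice of type $D_r$ or $E_r$.
\item Away from the root hyperplanes, $X_\nu$ is smooth and its points are simple modules. At a general point of the hyperplane of a root $\rho$, there is one singular point $o$. It is a sum of two non-isomorphic simple modules, and is resolved by a $(-2)$-curve of class $\pm\rho$. All other points are simple modules.
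\end{itemize}

Let $\Lambda$ be the space of weights on $Q$ orthogonal to $\alpha$. Our reflections, followed by restriction to $\Delta$, give a linear surjection $\Lambda\to\mathfrak h$. We pull everything back along it and write $X_\lambda$. The preimages of the root hyperplanes are our \emph{walls}.

When $\lambda_i\ne0$, the reflection at $i$ lifts to an equivalence of module categories \cite[Theorem 5.1]{CBH}. So we can compose these equivalences on the complement $\Lambda^\circ$ of finitely many hyperplanes $\gamma^\perp$. As each reflection changes the dimension, these $\gamma$ pair nontrivially with $\alpha$ under the symmetrised Euler form. A wall, on the other hand, is $\beta^\perp$ for a root $\beta$ with $(\beta,\alpha)=0$. Since $(\alpha,\alpha)=0$, no $\gamma$ lies in the span of $\alpha$ and $\beta$. Therefore \emph{the general point of each wall lies in $\Lambda^\circ$}.

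The equivalence at $i$ leaves the maps away from $i$ alone. Up to signs, its only effect on paths of length two through $i$ is to add the scalar $\lambda_i$ to those which return to their starting point. Moreover, as $Q$ is a tree, exactly half of the arrows in a closed path are reversed. So for $\lambda\in\Lambda^\circ$, the point of $X_\lambda$ attached to a module $(M,\nabla)$ of dimension $\alpha$ has coordinates
\begin{equation}\label{z}
z_j(M,\nabla,\lambda),\qquad j=1,2,3,
\end{equation}
which are polynomials, homogeneous of degree $d_j$ in $(\nabla,\lambda)$. This point determines the composition factors of $(M,\nabla)$.

Following Pinkham \cite{Pi}, we take the closure of $X_\lambda$ in $\PP(1,d_1,d_2,d_3)$. Since $X_0$ is smooth away from the origin, the family is locally trivial along infinity. For $\lambda=0$ the closure is $\PP^2/\Gamma$. Its boundary is a rational curve of square $4/|\Gamma|=\sum1/p_i-1$, passing through three singular points of types $\frac1{p_i}(1,1)$, with $p_i$ as in \eqref{pqr}.

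Resolving these, and using $\widetilde X_\lambda$ in the interior, gives a smooth family $\mathcal Y\to\Lambda$ of complete rational surfaces $Y_\lambda$. The boundary of $Y_\lambda$ consists of a smooth rational curve $D$ and three disjoint smooth rational curves $F_i$, with
\begin{equation}\label{bdry}
D^2=-1,\qquad D\cdot F_i=1,\qquad F_i^2=-p_i.
\end{equation}
The divisor of $\omega$ is supported on the boundary, and adjunction forces it to be
\begin{equation}\label{K}
K=-2D-F_1-F_2-F_3.
\end{equation}
We measure the \emph{degree} of a curve by its intersection with $D+\sum F_i/p_i$, the pullback of $\mathcal O(1)$.

\subsection{The lines}
Call $\lambda\in\Lambda^\circ$ \emph{generic} if it lies on no wall and $\lambda\cdot\beta\ne0$ for $0<\beta<\alpha$. Fix such a $\lambda$. Every $\Pi^\lambda$-module of dimension $\alpha$ is then simple, and its underlying representation is indecomposable. The smooth moduli space of these modules maps bijectively, hence isomorphically, to $X_\lambda$.

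For an indecomposable $M$ of dimension $\alpha$, let $L_\lambda(M)\subset X_\lambda$ be the image of $\Conn_\lambda(M)$. As $M$ runs through the isomorphism classes, these sets partition $X_\lambda$.

\begin{lem}\label{line}
$L_\lambda(M)$ is a smooth closed rational curve. Its closure $\overline L_\lambda(M)\subset Y_\lambda$ has one point on the boundary and has degree at most $1$. Whether it meets $D$ is independent of the generic weight $\lambda$.
\end{lem}

\begin{proof}
The variety of modules is a principal bundle over $X_\lambda$. The preimage of $L_\lambda(M)$ is an affine bundle over the orbit of $M$, so $L_\lambda(M)$ is smooth, irreducible and locally closed. It is the quotient of $\Conn_\lambda(M)$ by a free action of $\Aut(M)/\C^*$, so has dimension $1$ by \eqref{RR}.

Choose a line $\nabla+t\phi$ on which the map to $X_\lambda$ is not constant. The resulting map $\C\to X_\lambda$ is finite, so its image is closed and is all of $L_\lambda(M)$. By \eqref{z}, the $j$th coordinate has degree at most $d_j$ in $t$, with $t^{d_j}$-coefficient $z_j(M,\phi,0)$. This bounds the degree by $1$, with equality only if these coefficients do not all vanish.

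If $\overline L_\lambda(M)$ meets $D$ then its degree is exactly $1$ and it misses the $F_i$. In that case $z(M,\phi,0)$ defines a nonsingular point at infinity. Conversely, if some Higgs field defines such a point then $\overline L_\lambda(M)$ passes through it. This condition does not mention $\lambda$.
\end{proof}

Call $M$ \emph{special} if $\overline L_\lambda(M)$ does not meet $D$.

\begin{prop}\label{pencil}
There is a $\PP^1$-fibration $Y_\lambda\to\PP^1$, with section $D$, which has exactly three reducible fibres. The $i$th consists of $F_i$ and $p_i$ disjoint $(-1)$-curves, each meeting $F_i$ once. These $r+2$ curves are the $\overline L_\lambda(M)$ for $M$ special.
\end{prop}

\begin{proof}
The curves $L_\lambda(M)$ cover $X_\lambda$. So we can find a smooth irreducible curve $B$ parameterising triples $(M_b,\nabla_b,\phi_b)$ such that
$$
g\colon B\times\C\to X_\lambda,\qquad(b,t)\mapsto(M_b,\nabla_b+t\phi_b),
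$$
is dominant. Then $g^*\omega$ is a nonzero regular $2$-form, and so has a pole of order at least two along $t=\infty$. By \eqref{K}, $\omega$ has only logarithmic poles away from $D$, and logarithmic forms pull back to logarithmic forms. Hence $\overline L=\overline L_\lambda(M_b)$ meets $D$ for general $b$.

Lemma \ref{line} now gives $\overline L\cdot D=1$ and $\overline L\cdot F_i=0$. So $\overline L$ is a smooth rational curve with $K\cdot\overline L=-2$, and therefore $\overline L{}^2=0$. It follows that these curves are, for general $b$, the fibres of a $\PP^1$-fibration. The curve $D$ is a section, and the $F_i$ lie in three different fibres, each with multiplicity one.

Let $E$ be a component of a reducible fibre, other than an $F_i$. Then $E^2<0$. Since $X_\lambda$ is affine, $E$ meets the boundary, so $K\cdot E<0$. Thus $E$ is a $(-1)$-curve. By \eqref{K} it misses $D$ and meets exactly one $F_i$, once. Two such curves cannot meet, as they would then make up the whole fibre. Intersecting the fibre with $E$ shows that $E$ has multiplicity one, and intersecting it with $F_i$ shows that there are $p_i$ such curves.

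Finally, any $\overline L_\lambda(M)$ is disjoint from $\overline L_\lambda(M_b)$ for general $b$, because it has only one point at infinity. So it is a component of a fibre. The $L_\lambda(M)$ partition $X_\lambda$, so each component other than the $F_i$ occurs exactly once.
\end{proof}

For special $M$, let $S(M)\subset\mathcal Y$ be the closure of the union of the $L_\lambda(M)$ over generic $\lambda$. The pairs $(\lambda,\nabla)$ with $\nabla\in\Conn_\lambda(M)$ form a vector space mapping onto $\Lambda$, so $S(M)$ is an irreducible divisor. Its general fibre is $\overline L_\lambda(M)$.

Identify the groups $H^2(Y_\lambda,\Z)$ with each other, and let $c(M)$ be the class of $S(M)$. Let $f$ be the class of the fibres in Proposition \ref{pencil} for general $\lambda$. The $i$th \emph{packet} consists of the $p_i$ special modules with $c(M)\cdot F_i=1$.

\subsection{Moving onto the wall}

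\begin{prop}\label{two}
Of any two distinct modules $M,M'$ in the same packet, at least one is totally nilpotent.
\end{prop}

\begin{proof}
Say they lie in the $i$th packet. The class $\rho=c(M)-c(M')$ has square $-2$, and is orthogonal to $f$ and to the boundary. So it comes from $H_2(\widetilde X_\lambda,\Z)$ and is a root. Let $\mu\in\Lambda^\circ$ be a general point of its wall and $C\subset Y_\mu$ the $(-2)$-curve over $o$. Swapping $M$ and $M'$ if necessary,
\begin{equation}\label{diff}
c(M)=c(M')+[C].
\end{equation}

First we show that the fibration survives on $Y_\mu$. An irreducible curve of negative square is one of $D,F_1,F_2,F_3,C$, or else it has $K\cdot E<0$ and is a $(-1)$-curve. The class $f$ is nonnegative on the first five. It is also nonnegative on $(-1)$-curves, since these deform to the general $Y_\lambda$. By Riemann--Roch $f$ moves in a pencil; in particular it is effective, and hence nef. By the Hodge index theorem its moving part is proportional to $f$, and so equals $f$ because $f\cdot D=1$. As $f^2=0$, we get a $\PP^1$-fibration with section $D$.

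Next we follow the two lines. As $\mu$ is general in a hyperplane, neither $S(M)$ nor $S(M')$ contains $Y_\mu$. They restrict to effective divisors $Z,Z'$, which are connected by Zariski's connectedness theorem. Both are orthogonal to $f$ and meet $F_i$, so they lie in the fibre containing $F_i$. So does $C$, since $f\cdot C=0$ and $Z\cdot C=-1$.

As in Proposition \ref{pencil}, the components of this fibre other than $F_i$ and $C$ are $(-1)$-curves of degree $1/p_i$. The curves $F_i$ and $C$ have degree zero, while $Z$ and $Z'$ have degree $1/p_i$. So each of $Z,Z'$ contains exactly one of these $(-1)$-curves. By \eqref{diff}, $Z-Z'-C$ is numerically trivial and supported on one fibre, so it is zero. Thus $Z$ and $Z'$ contain \emph{the same} $(-1)$-curve. Let $\ell\subset X_\mu$ be the affine part of its image.

Every $\mu$-connection on $M$ is a limit of $\lambda$-connections with $\lambda$ generic. So the image of $\Conn_\mu(M)$ in $X_\mu$ lies in $\ell\cup\{o\}$. Being irreducible and constructible, it is a point or contains a dense open subset of $\ell$. The same holds for $M'$. But a general point of $\ell$ is a simple module, whose underlying representation cannot be isomorphic to both $M$ and $M'$. Hence for one of the two, call it $N$, the image is a point. This is the first hypothesis of Proposition \ref{test}.

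By \eqref{RR}, the orbits of $\Aut(N)/\C^*$ have positive codimension in $\Conn_\mu(N)$. So the connections on $N$ give infinitely many non-isomorphic modules, and the point must be $o$. Each of these modules is an extension of one of the two simple summands of $o$ by the other. The extension does not split, because $N$ is indecomposable.

Choose pairwise non-isomorphic $(N,\nabla_1),(N,\nabla_2),\ldots$ with the same socle. A nonzero map between two of them would identify the top of one with the socle of the other, which is impossible. So for $j\ne k$ the map $D_{\nabla_j,\nabla_k}$ is injective, and therefore onto by \eqref{RR}. Proposition \ref{test} now shows that $N$ is totally nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{two} and Theorem \ref{crit}, the $i$th packet contains at least $p_i-1$ tree modules. This gives $\sum(p_i-1)=r-1$ in all. On the other hand $A_\alpha(1)=A_\delta(1)=r+1$.
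\end{proof}

\section{From trees to arbitrary quivers}\label{cover}

Let $Q$ be connected, with universal cover $\widetilde Q$. The pushdown functor takes tree modules to tree modules. Over any field it preserves indecomposability, and two indecomposables have isomorphic images only if they differ by a deck transformation \cite{Ga,Ki}. The deck group is free, so no nontrivial element fixes a nonzero dimension vector of finite support. Therefore
$$
\TM_\alpha\ \ge\ \sum_{\widetilde\alpha}\TM_{\widetilde\alpha}\,,
$$
where $\widetilde\alpha$ runs over the lifts of $\alpha$ up to deck transformations. Franzen and Weist \cite{FW} prove that
$$
A_\alpha(1)\ =\ \sum_{\widetilde\alpha}A_{\widetilde\alpha}(1).
$$
(Their theorem concerns the universal abelian cover. Iterating it gives this form.)

\begin{proof}[Proof of Corollary \ref{general}]
We compare the two sums term by term. Let $\widetilde\alpha$ be a lift of $\alpha$ which is a root. It is indivisible, and its support is a finite tree. Pushing down over finite fields gives $A_{\widetilde\alpha}(t)\le A_\alpha(t)$ at all prime powers. Comparing degrees, $q(\widetilde\alpha)\ge q(\alpha)\ge0$.

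If $\widetilde\alpha$ is real then $\TM_{\widetilde\alpha}=1=A_{\widetilde\alpha}(1)$ by Corollary \ref{real}. If it is isotropic then $r\ge4$, and Theorem \ref{main} gives
$$
\TM_{\widetilde\alpha}\ \ge\ r-1\ \ge\ \tfrac35(r+1)\ =\ \tfrac35A_{\widetilde\alpha}(1).
$$
Summing over $\widetilde\alpha$ completes the proof.
\end{proof}

\begin{thebibliography}{CBH}

\bibitem[Be]{Be} G. Belitskii, \emph{Normal forms in matrix spaces}, Integral Equations Operator Theory \textbf{38} (2000), 251--283.

\bibitem[CS]{CS} H. Cassens and P. Slodowy, \emph{On Kleinian singularities and quivers}, in Singularities (Oberwolfach, 1996), Progr. Math. \textbf{162}, Birkh\"auser, 1998.

\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001), 257--293.

\bibitem[CBH]{CBH} W. Crawley-Boevey and M. P. Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. \textbf{92} (1998), 605--635.

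\bibitem[FW]{FW} H. Franzen and T. Weist, \emph{The value of the Kac polynomial at one}, arXiv:1608.03419.

\bibitem[Ga]{Ga} P. Gabriel, \emph{The universal cover of a representation-finite algebra}, Lecture Notes in Math. \textbf{903}, Springer, 1981, 68--105.

\bibitem[K1]{Kac1} V. G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. \textbf{56} (1980), 57--92.

\bibitem[K2]{Kac2} V. G. Kac, \emph{Root systems, representations of quivers and invariant theory}, Lecture Notes in Math. \textbf{996}, Springer, 1983, 74--108.

\bibitem[Ki]{Ki} R. Kinser, \emph{Tree modules and counting polynomials}, arXiv:1112.4782.

\bibitem[Kr]{Kr} P. B. Kronheimer, \emph{The construction of ALE spaces as hyper-K\"ahler quotients}, J. Differential Geom. \textbf{29} (1989), 665--683.

\bibitem[Pi]{Pi} H. Pinkham, \emph{Deformations of normal surface singularities with $\C^*$ action}, Math. Ann. \textbf{232} (1978), 65--84.

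\bibitem[Ri]{Ri} C. M. Ringel, \emph{Exceptional modules are tree modules}, Linear Algebra Appl. \textbf{275/276} (1998), 471--493.

\bibitem[Se]{Se} V. V. Sergeichuk, \emph{Canonical matrices for linear matrix problems}, Linear Algebra Appl. \textbf{317} (2000), 53--102.

\bibitem[We]{We} T. Weist, \emph{Tree modules}, arXiv:1011.1203.

\bibitem[W1]{Wi1} M. Wiedemann, \emph{Quiver representations of maximal rank type and an application to representations of a quiver with three vertices}, Bull. London Math. Soc. \textbf{40} (2008).

\bibitem[W2]{Wi2} M. Wiedemann, \emph{A remark on the constructibility of real root representations of quivers using universal extension functors}, J. Algebra \textbf{321} (2009).

\bibitem[XZ]{XZ} Y. Xu and Y. Zhang, \emph{Indecomposability and the number of links}, Science in China (Series A) \textbf{44} (2001), 1515--1522.

\end{thebibliography}
\end{document}
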